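# Isospectral Potentials in Rectangular Domains without Analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin and Ralston proved that the Dirichlet spectrum of $-\Delta+q$ on a rectangle determines the spectra of the directional potentials of $q$, provided that the even periodic extension of $q$ is real-analytic and the squared ratio of the sides is irrational. We remove both hypotheses. The conclusion holds for all $q\in L^2$ on every rectangle other than the square, and on the square up to transposition. In higher dimensions we prove it for smooth extensions when the squared sides have irrational ratios. We also show that no box, in any dimension, has isospectral deformations with analytic extensions, while every box has Dirichlet isospectral deformations with smooth extensions.

## §1. Introduction

Let $H=-\Delta+q$, with $q$ real, act on $R=[0,a_1]\times\dots\times[0,a_n]$ with a Dirichlet or Neumann condition on each face. We ask what two potentials $q$ and $\tilde q$ must share if they give the same eigenvalues with the same multiplicities. The answer is most complete for $n=2$ with the Dirichlet condition, and we stay in that case until §5.

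Let $Q$ be the extension of $q$ which is even and $2a_i$-periodic in each $x_i$. Then
$$Q(x)=\sum_{m\in\Lambda}\hat Q(m)e^{im\cdot x},\qquad \Lambda=\prod_i(\pi/a_i)\mathbb Z .$$
The mean of $q$ is a spectral invariant (see §2), so we assume $\hat Q(0)=0$. Each primitive $\delta\in\Lambda$ has a *directional potential*
$$Q_\delta(s)=\sum_{k}\hat Q(k\delta)e^{iks},$$
which is even. We call $\delta$ *oblique* if it is not on a coordinate axis. Write $h_\delta(\theta)$ for $-|\delta|^2d^2/ds^2+Q_\delta$ with the condition $u(s+2\pi)=e^{2\pi i\theta}u(s)$. For the $i$-th axis, $Q_\delta(\delta\cdot x)$ is a function $q_i(x_i)$, and $h_i$ denotes $-d^2/dx_i^2+q_i$ on $[0,a_i]$ with the Dirichlet condition. A tilde refers to $\tilde q$, and a superscript $0$ to the zero potential.

**Theorem 1.1.** *Let $q,\tilde q\in L^2(R)$ have the same Dirichlet spectrum on $R=[0,a_1]\times[0,a_2]$. If $a_1\ne a_2$, then*

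*a) $h_\delta(\theta)$ and $\tilde h_\delta(\theta)$ are isospectral for every oblique $\delta$ and every $\theta$;*

*b) $h_i$ and $\tilde h_i$ are isospectral for $i=1,2$.*

*If $a_1=a_2$, then a) holds after interchanging $\tilde Q_{(\delta_1,\delta_2)}$ and $\tilde Q_{(\delta_2,\delta_1)}$ for some set of $\delta$, and $h_1\oplus h_2$ is isospectral to $\tilde h_1\oplus\tilde h_2$.*

Conclusions a) and b) are those of [ER, Theorem 1.1], where $Q$ and $\tilde Q$ are real-analytic and $a_1^2/a_2^2$ is irrational. Those hypotheses exclude even $q=x_1x_2$. The square is a true exception, as $\tilde q(x_1,x_2)=q(x_2,x_1)$ shows.

A Hill operator with mean zero potential has lowest periodic eigenvalue $0$ only if the potential vanishes. So, on any rectangle, an $L^2$ potential isospectral to $q_1(x_1)+q_2(x_2)$ has that form too. For smooth $Q$ and $\tilde Q$ this is [ER, Theorem 1.3].

**Theorem 1.2.** *Let $q_\tau$ be a continuous curve of Dirichlet isospectral potentials in $L^2(R)$, where $R$ is any rectangle. Then $q_\tau-q_0$ is a function of $x_1$ plus a function of $x_2$. If every $Q_\tau$ is real-analytic, the curve is constant. There are nonconstant curves with every $Q_\tau$ in $C^\infty(\mathbb R^2)$.*

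The proof in [ER] separates the terms of the wave trace by analytic continuation. We use the trace of the resolvent at high energy instead. In §2 and §3 we show that it determines, for each circle about the origin, the combined spectrum of the Hill operators on the lattice lines tangent to that circle. An arithmetic argument in §4 separates the directions.

In §5 and §6 we treat all dimensions and all choices of boundary conditions, for $Q\in C^\infty$. Theorem 6.3 gives the conclusion of [ER, Theorem 5.1] without analyticity, and with irrationality of the ratios $a_i^2/a_j^2$ in place of linear independence of the $a_i^2$ over $\mathbb Q$. Theorem 7.1 removes the arithmetic hypothesis from the rigidity theorem [ER, Theorem 5.4] altogether. For $n\ge3$ we do not reach rough potentials, and we do not separate individual directions when some ratio $a_i^2/a_j^2$, $i\neq j$, is rational.

Directional potentials come from the work of Eskin, Ralston and Trubowitz on tori [ERT]; see also [GK] and [Wa]. The idea that Hill operators on lattice lines govern part of the high energy spectrum is found, for regular potentials, in [ERT], [FKT] and [V], and for boxes in [KVA]. Lemma 2.1 is a Hilbert–Schmidt relative of the uniform resolvent estimates for $L^2$ potentials in [BBZ]. The use of Ratner's theorem on theta sums follows Marklof [M]; see [KMW] for a recent application to the free spectrum of a box.

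## §2. Resolvent Traces and Lattice Points

Let $G$ be the group of sign changes of the coordinates, acting on sequences by operators $U_g$. Odd extension and Fourier expansion identify $H$ with the restriction of
$$\mathbf H=|\xi|^2+\hat Q*\qquad\text{on }\ell^2(\Lambda)$$
to the range of $\Pi=\frac14\sum_g\det(g)U_g$. Since $q(H^0-z)^{-1}$ and the resolvents are Hilbert–Schmidt, we can define
$$F(z)=\operatorname{Tr}\,[(H-z)^{-1}-(H^0-z)^{-1}].$$

Let $e_k$ be the normalized products of sines, with eigenvalues $\mu_k^0$. The numbers $\langle qe_k,e_k\rangle$ are bounded, and they tend to the mean of $q$ when both components of $k$ tend to infinity. Hence, as $\tau\to+\infty$,
$$F(-\tau)=-\sum_k\frac{\langle qe_k,e_k\rangle}{(\mu_k^0+\tau)^2}+O(\tau^{-2})=-\frac1{4\pi\tau}\int_Rq\,dx+o(\tau^{-1}).$$
The spectrum determines $F'$, so it determines $F$ and $\int_R q$. This justifies the assumption $\hat Q(0)=0$.

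Put $r(\xi)=(|\xi|^2-z)^{-1}$, where $\operatorname{Im}z\ge1$.

**Lemma 2.1.** *For $m\in\Lambda\setminus0$ and $T\ge1$, the sum of $|r(\xi)r(\xi+m)|$ over those $\xi\in\Lambda$ with $\min(|r(\xi)|,|r(\xi+m)|)\le1/T$ is at most $CT^{-1/4}$. The constant depends only on $\Lambda$.*

*Proof.* We first show, by Jarník's argument [J], that a disc of radius $Y\ge1$ contains $O(Y^{2/3})$ lattice points of an annulus $b^2\le|\xi|^2\le b^2+1$. We may assume $b\ge1$ and $Y\le2b$. Cover the relevant part of the annulus by $O(1+Yb^{-1/3})=O(Y^{2/3})$ sectors of arc length $cb^{1/3}$. The convex hull of each has area $O(c)$, so for small $c$ its lattice points are collinear. A line meets the annulus in at most two segments of total length at most $2$. Thus each sector has $O(1)$ lattice points.

Now let $X\le Y$ be powers of $2$. Suppose that $|r(\xi)|^{-1}$ and $|r(\xi+m)|^{-1}$ lie in $[X,2X)$ and $[Y,2Y)$, in either order. Then $v=\xi+m/2$ satisfies
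$$v\cdot m=O(Y),\qquad |v|^2=\operatorname{Re}z-|m|^2/4+O(Y).$$
So the component of $v$ along $m$ is $O(Y)$, and the square of the other component is fixed up to $O(Y^2)$. Thus $v$ lies in two discs of radius $O(Y)$. One of $\xi$, $\xi+m$ lies in a union of $O(X)$ annuli as above, so there are $O(XY^{2/3})$ such $\xi$. They contribute $O(Y^{-1/3})$. Summing over $X\le Y$ and $Y\ge T/2$ gives the bound. ∎

Let $K$ be the matrix $r(\xi)^{1/2}\hat Q(\xi-\xi')r(\xi')^{1/2}$. By the lemma with $T=\operatorname{Im}z$, there is an $\eta_0$ such that $\|K\|_{HS}\le\frac12$ for $\operatorname{Im}z\ge\eta_0$, and likewise for $\tilde q$. In that half plane
$$F(z)=\sum_{k\ge1}(-1)^k\operatorname{Tr}\,(\Pi\, r^{1/2}K^kr^{1/2}).\tag{1}$$
Let $K^T$ retain only the entries of $K$ for which
$$0<|\xi-\xi'|\le T,\qquad |r(\xi)|>1/T,\qquad |r(\xi')|>1/T.\tag{2}$$
The lemma also gives
$$\sup_{\operatorname{Im}z\ge\eta_0}\|K-K^T\|_{HS}\to0\quad\text{as }T\to\infty.\tag{3}$$
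This controls the terms of (1) with $k\ge2$. The term with $k=1$ is
$$-\tfrac14\sum_{g\ne1}\det(g)\sum_\xi\hat Q(\xi-g\xi)\,r(\xi)^2,\tag{4}$$
and we control it on average. For $c_j\ge0$ put
$$\mathbf M(c_j)=\limsup_{J\to\infty}\frac1{\log J}\sum_{j=1}^J\frac{c_j}j .$$

**Lemma 2.2.** *Let $\rho>0$ and $\psi(x)=(1+x^2)^{-3/4}$. For $i=1,2$ and $v\in\ell^2((\pi/a_i)\mathbb Z)$,*
$$\mathbf M\Big(\sum_{\xi\in\Lambda}|v(\xi_i)|\,\psi(|\xi|^2-\rho^2j^2)\Big)\le C_\rho\|v\|_2 .$$

*Proof.* Take $i=1$ and $\gamma=\pi/a_2$. The terms with $|\xi_2|>2\rho j$ sum to $O(1/j)$ and can be dropped. Let $\omega$ be the measure obtained by placing a mass $1/P$ at $\rho^2j^2-\gamma^2l^2$ for each power of two $P\le2J$ and all $0\le j,l\le CP$. The remaining terms, summed over $j\le J$ with weight $1/j$, are bounded by
$$C\sum_{\xi_1}|v(\xi_1)|\,(\omega*\psi)(\xi_1^2)\le C\|v\|_2\|\omega*\psi\|_{L^2(\mathbb R)}.$$
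Here we used that the values $\xi_1^2$ are separated and that $\psi(x+y)\le C\psi(x)$ for $|y|\le1$.

The transform $\hat\psi$ is bounded and rapidly decreasing. Also $|\hat\omega(s)|\le W(\rho^2s)+W(\gamma^2s)$, where
$$W(s)=\sum_P\frac1P\Big|\sum_{0\le j\le CP}e^{isj^2}\Big|^2.$$
So it suffices to prove $\|W\|_{L^2(0,2\pi)}=O(\log J)$.

We have $\hat W(0)=O(\log J)$. For $0<k\le CJ^2$, writing $k=j^2-j'^2$ and $e=j-j'$ gives
$$\hat W(\pm k)\le C\sum_{e\mid k,\ e^2\le k}e/k,$$
and the other coefficients vanish. Therefore, with $d(\cdot)$ the divisor function,
$$\sum_{k>0}\hat W(k)^2\le C\sum_{e\le e'\le CJ}ee'\sum_{\substack{k\ge e'^2\\ \operatorname{lcm}(e,e')\mid k}}\frac1{k^2}\le C\sum_{e\le e'\le CJ}\frac{\gcd(e,e')}{e'^2}\le C\sum_{e'\le CJ}\frac{d(e')}{e'}.$$
The last sum is $O(\log^2J)$. ∎

## §3. Lattice Lines Tangent to a Circle

Let $S_+$ be the set of primitive vectors in the closed first quadrant. For $\delta\in S_+$ complete $\delta$ to a basis $\delta,\gamma$ of $\Lambda$, and set
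$$\rho_\delta=\frac{\operatorname{covol}\Lambda}{|\delta|},\qquad \theta_\delta=\frac{\gamma\cdot\delta}{|\delta|^2}\in\mathbb R/\mathbb Z .$$
The number $\theta_\delta$ is defined up to sign. The lattice line $j\gamma+\mathbb Z\delta$ has distance $|j|\rho_\delta$ from the origin, and the compression of $\mathbf H$ to it is $j^2\rho_\delta^2+h_\delta(j\theta_\delta)$.

Put $h_{\delta,j}=h_\delta(j\theta_\delta)$ for oblique $\delta$, and $h_{\delta,j}=h_i$ for the $i$-th axis. For $\rho>0$ define
$$\mathcal H_\rho=\bigoplus_{\delta\in S_+,\ j\ge1,\ j\rho_\delta=\rho}h_{\delta,j}.$$

There is a second description of this operator. Form the direct sum of the compressions of $\mathbf H-\rho^2$ to all lattice lines at distance $\rho$ from the origin. The group $G$ permutes the oblique lines freely, and each line parallel to an axis is reversed by one reflection. So the restriction of the direct sum to the range of $\Pi$ is equivalent to $\mathcal H_\rho$. A point lies on at most two tangents to a circle. Hence, just as for $H$, the resolvent of $\mathcal H_\rho$ is Hilbert–Schmidt, and
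$$I_\rho(\zeta)=\operatorname{Tr}\,[(\mathcal H_\rho-\zeta)^{-1}-(\mathcal H^0_\rho-\zeta)^{-1}]$$
is defined.

**Proposition 3.1.** *If $q$ and $\tilde q$ are isospectral, then so are $\mathcal H_\rho$ and $\tilde{\mathcal H}_\rho$ for every $\rho>0$.*

*Proof.* Fix $\zeta$ with $\operatorname{Im}\zeta\ge\eta_0$, and let $z_j=j^2\rho^2+\zeta$. The function $I_{j\rho}(\zeta)$ is given by the series (1) at $z_j$, with $K$ replaced by the direct sum of its compressions to the lines at distance $j\rho$. Two distinct points lie on only one line, so each nonzero entry of $K$ is used at most once. Let $F^T$ and $I^T$ be the two series with $K^T$ in place of $K$. We claim that
$$\mathbf M\big(|F(z_j)-F^T(z_j)|+|I_{j\rho}(\zeta)-I^T_{j\rho}(\zeta)|\big)\to0\quad\text{as }T\to\infty.\tag{5}$$

For the terms with $k\ge2$ this follows from (3). For $k=1$ let
$$v_{i,T}(y)^2=\sum_{m_i=2y,\ |m|>T}|\hat Q(m)|^2 .$$
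The terms removed from (4) have absolute sum at most
$$\sum_{i=1}^2\sum_\xi\big(v_{i,T}(\xi_i)+T^{-1/2}v_{i,0}(\xi_i)\big)|r(\xi)|^{3/2},$$
and the terms removed from $I_{j\rho}$ are among them. So Lemma 2.2 gives (5).

Fix $T$, and join $\xi$ to $\xi'$ when (2) holds at $z_j$. An edge from $\xi$ to $\xi+m$ forces $|\xi\cdot m|\le C_T$. Two nonparallel edges at $\xi$ would force $|\xi|\le C_T$, which is impossible for large $j$. So each component with an edge lies on a single lattice line, whose primitive direction has length at most $T$. The distance $\rho'\in\rho_\delta\mathbb Z$ of this line from the origin satisfies $|\rho'^2-j^2\rho^2|\le C_T$. Hence $|\rho'-j\rho|\le C_T/j$.

If $\rho/\rho_\delta$ is rational, this forces $\rho'=j\rho$ for large $j$. If it is irrational, the inequality holds only for a set of $j$ of density zero, by equidistribution. Outside a set of density zero, then, $F^T(z_j)$ and $I^T_{j\rho}(\zeta)$ are computed from the same blocks with the same action of $G$, and they are equal. Both are bounded in $j$. By (5),
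$$\mathbf M(|F(z_j)-I_{j\rho}(\zeta)|)=0.$$
Since $F=\tilde F$, we obtain $\mathbf M(|I_{j\rho}(\zeta)-\tilde I_{j\rho}(\zeta)|)=0$.

The contribution of one $\delta$ to $I_{j\rho}(\zeta)$ is almost periodic in $j$. Indeed, it vanishes unless $j\rho/\rho_\delta$ is an integer, and it is then a continuous function of $(j\rho/\rho_\delta)\theta_\delta\in\mathbb R/\mathbb Z$. For oblique $\delta$ it has no term with $k=1$, so it is $O(\|Q_\delta\|_2^2)$ uniformly in $j$. The sum over $\delta$ therefore converges uniformly and is almost periodic.

An almost periodic sequence whose modulus has mean zero vanishes identically. Taking $j=1$ gives $I_\rho=\tilde I_\rho$. The poles of this meromorphic function give the eigenvalues with their multiplicities. ∎

## §4. Separating the Directions

We recall two standard facts about Hill operators (see [MW] and [PT]).

**(H1)** The eigenvalues of $h_\delta(\theta)$, with multiplicity, are the zeros of $D_\delta(\mu)-2\cos2\pi\theta$, where the discriminant $D_\delta$ is entire. One has $|D_\delta(|\delta|^2k^2)|\le Ce^{2\pi|\operatorname{Im}k|}$, and $D_\delta(|\delta|^2k^2)\sim2\cos2\pi k$ as $k\to i\infty$. By Hadamard's theorem, the spectrum for one $\theta$ determines $D_\delta$.

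**(H2)** The $l$-th eigenvalue of $h_{\delta,j}$ differs from the $l$-th eigenvalue of $h^0_{\delta,j}$, which we call its *free value*, by $o(1)$ as $l\to\infty$. The difference is also $O(\|Q_\delta\|_2)$ uniformly in $\delta,j,l$. The last bound follows by differentiating in a coupling constant, since normalized eigenfunctions are uniformly bounded for potentials in a bounded subset of $L^2$.

Suppose first that $a_1^2/a_2^2$ is irrational. Then $|\delta'|/|\delta|$ is irrational for distinct $\delta,\delta'\in S_+$. So $\mathcal H_{\rho_\delta}=h_{\delta,1}$, and Theorem 1.1 follows from Proposition 3.1 and (H1).

In the remaining case we rescale so that
$$\Lambda=\sqrt A\,\mathbb Z+i\sqrt B\,\mathbb Z\subset\mathbb C,$$
with $A,B$ coprime positive integers. Let $[\delta]$ be the set of vectors in $S_+$ which are images of $\delta$ under linear isometries of $\Lambda$. Its cardinality $n_\delta$ is $1$, except on the square, where it can be $2$. Call $[\delta]$ *good* if the assertion of Theorem 1.1 holds for it, and *bad* otherwise.

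The eigenvalues of $\mathcal H^0_\rho$ lie in $\mathbb Z-\rho^2$. Each $\delta$ now gives only finitely many operators $h_{\delta,j}$. So by (H2), above a threshold independent of $\delta$ and $j$, all eigenvalues of $h_{\delta,j}$ and $\tilde h_{\delta,j}$ are within $1/3$ of their free values.

For oblique $\delta=\sqrt A\,m_1+i\sqrt B\,m_2$ put
$$e=\gcd(Am_1,Bm_2),\qquad N=|\delta|^2/e .$$
Then $\Lambda\cdot\delta=e\mathbb Z$, so $\theta_\delta$ has order $N$. A primitive vector $\delta^\perp$ perpendicular to $\delta$ has $N':=|\delta^\perp|^2=ABN/e$. We say that a positive $k\in N^{-1}\mathbb Z$ *matches* if $\bigoplus_{\delta'\in[\delta]}h_{\delta'}(k)$ and $\bigoplus_{\delta'\in[\delta]}\tilde h_{\delta'}(k)$ have the same eigenvalues within $1/3$ of $|\delta|^2k^2$.

**Lemma 4.1.** *If the matching $k$ have lower density greater than $2n_\delta$ per unit length, then $[\delta]$ is good.*

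*Proof.* Evaluate $\prod_{\delta'\in[\delta]}(D_\delta-\tilde D_{\delta'})$ at $|\delta|^2z^2$. This is an even entire function bounded by $Ce^{2\pi n_\delta|\operatorname{Im}z|}$. It has a zero at $k+o(1)$ for each large matching $k$. By Jensen's formula it vanishes identically. So $D_\delta=\tilde D_{\delta'}$ for some $\delta'\in[\delta]$. If $n_\delta=2$, cancel these two operators and repeat. ∎

**Lemma 4.2.** *Every sufficiently large $k=c/N$ with $\gcd(c,N')=1$ matches.*

*Proof.* Choose a basis $\gamma,\delta^\perp$ of $\Lambda$ with $\gamma\cdot\delta=e$. The points with $\xi\cdot\delta=k|\delta|^2$ are $\xi=c\gamma+y\delta^\perp$, $y\in\mathbb Z$.

For each prime $p$ some $y$ gives $p\nmid|\xi|^2$. If $p\mid c$, take $y=1$. If $p\nmid c$ and no $y$ works, the form $|\xi|^2$ vanishes on the complement of a line in $\Lambda/p\Lambda$. It then vanishes everywhere: for odd $p$ it has three projective zeros, and for $p=2$ it is linear. This contradicts $\gcd(A,B)=1$.

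By the Chinese remainder theorem there are such points $\xi_l$, not parallel to $\delta$, with $|\xi_l|^2$ prime to $l!$. Let $\rho_l$ be the distance of $\xi_l+\mathbb Z\delta$ from the origin, and put $E=|\delta|^2k^2=|\xi_l|^2-\rho_l^2$.

Suppose that a direction $\delta'$ contributes the eigenvalue $E$ to $\mathcal H^0_{\rho_l}$. Then a line $\xi'+\mathbb Z\delta'$ with $|\xi'|=|\xi_l|$ has distance $\rho_l$ from the origin. So there is an orthogonal map $O$ with $O\xi_l=\xi'$ and $O(\mathbb R\delta)=\mathbb R\delta'$. It is given by
$$|\xi_l|^2\,Oz=\xi'\bar\xi_lz\qquad\text{or}\qquad|\xi_l|^2\,Oz=\xi'\xi_l\bar z .$$
A product of three elements of $\Lambda$ lies in $\Lambda$. Hence $|\xi_l|^2O\Lambda\subset\Lambda$.

For fixed $\delta'$ there are four possible $O$. If one of them occurs for infinitely many $l$, the ideal $\{b\in\mathbb Z:bO\Lambda\subset\Lambda\}$ is contained in no prime ideal. Then $O\Lambda=\Lambda$ and $\delta'\in[\delta]$. So each direction outside $[\delta]$ contributes $E$ for only finitely many $l$.

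Now let $0<|\mu-E|\le1/3$. If $\mu$ is an eigenvalue of a summand of $\mathcal H_{\rho_l}$ or $\tilde{\mathcal H}_{\rho_l}$, its free value is $E$. By (H2) the direction then belongs to a finite set independent of $l$, and so to $[\delta]$ when $l$ is large. Proposition 3.1 shows that $\mu$ has the same multiplicity in the two direct sums over $[\delta]$. The total numbers of eigenvalues within $1/3$ of $E$ both equal the free multiplicity. So the multiplicities of $E$ agree as well. ∎

The $k$ in Lemma 4.2 have density $N\varphi(N')/N'\ge\varphi(N')/(AB)$, where $\varphi$ is Euler's function. This tends to infinity with $|\delta|$. Thus there are only finitely many bad classes. The good classes cancel from Proposition 3.1, which therefore remains true with only the bad summands.

Suppose that $\delta$ is a longest bad vector. It is oblique. Otherwise $[\delta]$ would be the only class of its length, since oblique vectors are longer than both axis vectors, and taking $\rho=\rho_\delta$ would show that it is good.

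Let $M$ be divisible by the orders of $\theta_{\delta'}$ for all bad $\delta'$, and by the denominators of those ratios $|\delta'|/|\delta|$ which are rational. For $\gcd(j,M)=1$, no shorter bad vector occurs in $\mathcal H_{j\rho_\delta}$.

Suppose a bad $\delta'$ has $|\delta'|=|\delta|$ and $j\theta_{\delta'}=\pm j\theta_\delta$. Then $\theta_{\delta'}=\pm\theta_\delta$. So $\delta$ and $\delta'$ extend to bases with the same Gram matrix, and $\delta'\in[\delta]$. Hence the free values belonging to $[\delta]$ are shared by no other bad class. It follows that all large $k=c/N$ with $\gcd(c,N)=1$ match. By Lemma 4.1,
$$\varphi(N)\le2n_\delta.\tag{6}$$

Suppose that $R$ is not a square. Then $N\in\{2,3,4,6\}$. Since $N$ is the sum of the positive integers $Am_1^2/e$ and $Bm_2^2/e$, the ratio of the larger to the smaller is $1$, $2$, $3$ or $5$. This ratio equals $AB$ up to a rational square, so it is determined by $\Lambda$. A second longest bad vector would therefore be the mirror image of $\delta$ in the diagonal. That makes $AB$ a square, so the ratio is $1$ and the two vectors coincide. Thus $\delta$ is the only longest bad vector, and $\rho=\rho_\delta$ shows that it is good, a contradiction.

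On the square $N=|\delta|^2$, and (6) gives $N\le12$. All bad vectors then have squared length $1$, $2$, $5$ or $10$. There is one class of each length, and the lengths have irrational ratios. So $[\delta]$ is the only bad class in $\mathcal H_{j\rho_\delta}$ for every $j$. If $N=2$, then $n_\delta=1$ and (H1) shows that the class is good. If $N=5$ or $10$, every $k$ matches and Lemma 4.1 applies. This contradiction completes the proof of Theorem 1.1.

## §5. Heat Traces in Higher Dimensions

Now let $n\ge2$, allow either boundary condition on each face, and assume $Q,\tilde Q\in C^\infty(\mathbb R^n)$. The mean is again an invariant [ER, §6], and we take it to be zero. The operator $h_i$ now carries the boundary conditions of the faces $x_i=0$ and $x_i=a_i$.

Let $\kappa_i=0$ if these two conditions agree, and $\kappa_i=\pi/(2a_i)$ otherwise. Let $\chi$ be the character of $G$ which is $-1$ on the $i$-th reflection exactly when $x_i=0$ is a Dirichlet face. With $\mathbf H$ acting on $\ell^2(\Lambda+\kappa)$, reflection gives
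$$2^n\operatorname{Tr}e^{-tH}=\sum_g\chi(g)\operatorname{Tr}(U_ge^{-t\mathbf H}).$$
We study this near the imaginary axis, at
$$t=\frac1{4w},\qquad w=P^{-2}+i\sigma,\qquad 1\le\sigma\le2,\quad P\ge2.$$

We need a bound for theta sums. For a sublattice $\Gamma$ of $L=\prod2a_i\mathbb Z$, let $|\Gamma|$ be its covolume in its span, and let $\Gamma^\vee$ be $2\pi$ times its dual there. Let $\lambda_\Gamma=\lambda_\Gamma(\sigma,P)$ be the length of the shortest nonzero vector of
$$\{(h/P,\ P(\eta-2\sigma h)):h\in\Gamma,\ \eta\in\Gamma^\vee\}.\tag{7}$$

**Lemma 5.1.** *If $\Gamma$ has rank $l$ and $D$ is the distance from $v_0$ to its span, then for all real $y$*
$$\Big|\sum_{v\in v_0+\Gamma}e^{-w|v|^2+iy\cdot v}\Big|\le CP^{l/2}e^{-D^2/P^2}(1+\lambda_\Gamma^{-1})^n.\tag{8}$$
*There is a $C_0$ such that $\Psi_P(\sigma)=1+\sup_\Gamma|\Gamma|^{-C_0}(1+\lambda_\Gamma^{-1})^n$ is bounded in measure on $[1,2]$, uniformly in $P$.*

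*Proof.* The first assertion is Weyl differencing, as in [G]. Remove the factor $e^{-wD^2}$, square the modulus, and call the difference of the two summation variables $h$. Poisson summation in their midpoint gives the bound
$$\frac{CP^l}{|\Gamma|}\sum_{h,\eta}\exp\Big(-\frac{|h|^2}{2P^2}-\frac{P^2|\eta-2\sigma h|^2}8\Big)\le CP^l(1+\lambda_\Gamma^{-1})^{2l}.$$

For the second assertion we use the following case of [KM, Theorem 5.2]. Suppose a lattice is moved by invertible matrices which are affine in $\sigma$, and each primitive sublattice has covolume at least $\varrho$ for some $\sigma\in[1,2]$, where $\varrho$ is small. Then the set of $\sigma\in[1,2]$ for which the lattice has a nonzero vector shorter than $\varepsilon$ has measure at most $C(\varepsilon/\varrho)^\alpha$. Here $C,\alpha>0$ depend only on the dimension.

The lattice (7) is $\mathsf d_P\mathsf u_\sigma(\Gamma\times\Gamma^\vee)$, with $\mathsf d_P$ diagonal and $\mathsf u_\sigma$ unipotent in $SL_2(\mathbb R)$. In any finite dimensional representation,
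$$\sup_{1\le\sigma\le2}\|\mathsf d_P\mathsf u_\sigma v\|\ge c\|v\|\qquad(P\ge1).$$
This is a standard observation (cf. [S]). The leading coefficient of the polynomial $\mathsf u_\sigma v$ is $\mathsf u$-fixed, so it lies in the nonnegative weight spaces. The supremum of the norm of the projection of $\mathsf u_\sigma v$ on those spaces is therefore a norm in $v$.

Nonzero vectors of $\Gamma\times\Gamma^\vee$ have length at least $c/|\Gamma|$. Applying the last inequality to exterior powers, we may take $\varrho=c|\Gamma|^{-2n}$. The number of $\Gamma$ with $|\Gamma|\le X$ grows polynomially in $X$, so a union bound finishes the proof. ∎

Let $S$ contain one vector from each pair $\pm\delta$ of primitive vectors. For a line $\ell=\xi+\mathbb Z\delta\subset\Lambda+\kappa$, let $\rho_\ell$ be its distance from the origin and let $\theta_\ell=\xi\cdot\delta/|\delta|^2$. Put $h_\ell=h_\delta(\theta_\ell)$ for oblique $\delta$, and $h_\ell=h_i\oplus h_i$ for the $i$-th axis. We claim that
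$$2^n\operatorname{Tr}(e^{-tH}-e^{-tH^0})=\sum_\ell e^{-t\rho_\ell^2}\operatorname{Tr}(e^{-th_\ell}-e^{-th^0_\ell})+O(\Psi_PP^{(n-2)/2}\log^2P).\tag{9}$$

To see this, expand $\operatorname{Tr}(U_ge^{-t\mathbf H})$ in its Dyson series. The term indexed by nonzero $m_1,\dots,m_k\in\Lambda$ is $(-t)^k\prod\hat Q(m_i)$ times
$$J=\int_{0\le s_1\le\dots\le s_k\le1}\ \sum_{\xi+M_k=g\xi}\exp\Big(-t\sum_{i=0}^k(s_{i+1}-s_i)|\xi+M_i|^2\Big)ds .$$
Here $M_i=m_1+\dots+m_i$, $s_0=0$ and $s_{k+1}=1$. Let $V_g$ be the fixed space of $g$, of codimension $b$. If the sum is nonempty, then $M_k\perp V_g$ and only the component of $\xi$ in $V_g$ is free. Completing the square and applying Poisson summation gives
$$J=c_g\,t^{-(n-b)/2}\int e^{-t\phi(s)}\sum_{d\in L\cap V_g}e^{-w|d|^2+id\cdot(\kappa-\sum s_im_i)}\,ds.\tag{10}$$
The function $\phi$ is a quadratic polynomial, nonnegative on the simplex. Its first and second derivatives are $O(\|m\|^2)$, where $\|m\|=\sum|m_i|$. There are three kinds of error terms.

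(i) If $b\ge2$, apply (8) directly.

(ii) If $b=1$ and some $m_i$ is not perpendicular to $V_g$, integrate first in $s_i$. The integral depends on $d$ only through the integer $c=d\cdot m_i/2\pi$, and integration by parts bounds it by $C\|m\|^2/(1+|c|)$. Apply (8) on each coset of $L\cap V_g\cap m_i^\perp$, where $D\ge|c|/|m_i|$. The sum over $c$ costs a factor $\log(2+P\|m\|)$.

(iii) If $g=1$ and the $m_i$ are not all parallel, there are nonparallel $m_i,m_j$ with $|i-j|\ge2$. For $k=3$ this follows from $M_3=0$. For $k\ge4$ it follows because the graph with edges $|i-j|\ge2$ is connected. With the other variables fixed, $(s_i,s_j)$ ranges over a rectangle. Argue as in (ii) in both variables.

In every case
$$|J|\le C\|m\|^C\,\Psi_P\,P^{(n-2)/2}(\log P)^2\,k^2/k!.$$
Since $\|m\|\le\prod(1+|m_i|)$ and $Q$ is smooth, these errors can be summed. In the remaining terms with $k\ge1$, either $g=1$ and all $m_i$ lie in one $\mathbb Z\delta$, or $g$ is a reflection and all $m_i$ are perpendicular to its mirror. These are exactly the Dyson series of the sum over $\ell$. This proves (9).

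Next write
$$\operatorname{Tr}(e^{-th_\ell}-e^{-t\tilde h_\ell})=\sum_{c\in\mathbb Z}f_{\delta,c}(t)e^{2\pi ic\theta_\ell},$$
using only $c=0$ for the axes. The $f_{\delta,c}$ extend continuously to $\{\operatorname{Re}t\ge0,\ t\ne0\}$. On compact subsets of that set, for every $N$,
$$|f_{\delta,c}(t)|\le C_N|\delta|^{-N}(1+|c|)^{-2}.\tag{11}$$

Indeed, by the one-dimensional case of (10), the integrals which occur are $\int e^{-t\phi(s)-2\pi ic\sum l_is_i}ds$, where $m_i=l_i\delta$. For $k\ge3$, integrate by parts in $s_1$ and $s_3$. For $k=2$, the terms with $l_1=\pm l$ combine to
$$2\int_0^1(1-u)e^{-tl^2|\delta|^2u(1-u)}\cos(2\pi clu)\,du,$$
and we integrate by parts twice. The decay in $\delta$ comes from $\hat Q$. The additional reflection terms for the axes involve a single $\xi$ each, and their series converges up to the imaginary axis.

For $\nu=(\delta,c)$ define
$$\Theta_\nu(w)=\sum_{d\in L,\ d\cdot\delta=2\pi c}e^{i\kappa\cdot d}e^{-w|d'|^2},$$
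where $d'$ is the projection of $d$ on the hyperplane $\delta^\perp$. Poisson summation on $\mathbb R^n/\mathbb Z\delta$ gives
$$\sum_{\ell\parallel\delta}e^{-t\rho_\ell^2+2\pi ic\theta_\ell}=\frac{|\delta|}{\operatorname{covol}\Lambda}\Big(\frac\pi t\Big)^{(n-1)/2}\Theta_\nu\Big(\frac1{4t}\Big).\tag{12}$$
Put $\gamma_\nu(\sigma)=|\delta|f_\nu(1/(4i\sigma))$. For isospectral $q$ and $\tilde q$, formulas (8), (9), (11) and (12) show that
$$\sum_\nu\gamma_\nu(\sigma)\,P^{-(n-1)/2}\,\Theta_\nu(P^{-2}+i\sigma)\to0\quad\text{in measure on }[1,2]\text{ as }P\to\infty.\tag{13}$$

## §6. Separating the Theta Sums

Group the coordinates into blocks, putting $i$ and $j$ together when $a_i^2/a_j^2$ is rational. This gives $\mathbb R^n=\bigoplus V_\beta$ and $\delta=\sum\delta^\beta$. Say that two vectors of $S$ have the same *type* if they have the same ratios $|\delta^\beta|/|\delta|$ for all $\beta$.

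**Proposition 6.1.** *Let $q$ and $\tilde q$ be isospectral, with $Q$ and $\tilde Q$ smooth. For each type and each $\rho\ge0$,*
$$\sum_\ell\operatorname{Tr}(e^{-th_\ell}-e^{-t\tilde h_\ell})=0\qquad(t>0),\tag{14}$$
*where the sum is over the lines of that type with $\rho_\ell=\rho$.*

We first compare the lattices within a type. Write $\lambda_\delta$ for $\lambda_{L\cap\delta^\perp}$.

**Lemma 6.2.** *Fix $\delta_0$. For $\delta$ of the same type, $\lambda_\delta\ge c|\delta|^{-C}\lambda_{\delta_0}$, uniformly in $\sigma$ and $P$.*

*Proof.* By (7), passing to a sublattice of index $e$ changes $\lambda_\Gamma$ by a factor of at most $e$. Scaling $\Gamma$ by $\sqrt{e/e'}$, with $e,e'$ integers, changes it by a factor of at most $\sqrt{ee'}$. For an orthogonal sum, $\lambda_\Gamma$ is the minimum over the summands. Below, "polynomial" means bounded by $C|\delta|^C$.

Let $a_\beta$ be one side length in the block $\beta$. Inner products in $L\cap V_\beta$ are rational multiples of $a_\beta^2$ with bounded denominators. By Gram–Schmidt, $V_\beta\cap\delta^\perp$ has an orthogonal basis in $L$ whose squared lengths are $a_\beta^2$ times rationals of polynomial height. The number of these vectors depends only on the type.

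Choose an integer $M$ with $(Ma_\beta^2/\pi)(\Lambda\cap V_\beta)\subset L$ for all $\beta$. The orthogonal complement of the preceding vectors in $\delta^\perp$ is spanned by the lattice
$$\Big\{\sum k_\beta(Ma_\beta^2/\pi)\delta^\beta:\ k_\beta\in\mathbb Z,\ \sum k_\beta a_\beta^2|\delta^\beta|^2=0\Big\},$$
because $a_\beta^2|\delta^\beta|^2\in\pi^2\mathbb Q$. This lattice is similar to the one for $\delta_0$. The squared ratio of similarity is $|\delta|^2/|\delta_0|^2$, a rational of polynomial height.

The orthogonal sum of all these pieces has polynomial covolume, hence polynomial index in $L\cap\delta^\perp$. Comparison with the same decomposition for $\delta_0$ proves the lemma. ∎

*Proof of Proposition 6.1.* For $\nu=(\delta,c)$, let $x_\nu$ be the distribution on $\delta^\perp$ with a mass $e^{i\kappa\cdot d}$ at each of the points $d'$ in $\Theta_\nu$. Let $\mathcal G_\nu$ be the Lie group generated by the unitary operators $e^{ip(v,D_v)}$ on $L^2(\delta^\perp)$, where $p(v,\eta)$ is a real Weyl symbol of degree at most $2$. Its Lie algebra is the space of these symbols with the Poisson bracket. It is an extension of the affine symplectic group by the circle.

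By the transformation law for theta series [W], the stabilizer of $x_\nu$ is a lattice in $\mathcal G_\nu$. So $Y_\nu=\mathcal G_\nu x_\nu$ is a homogeneous space of finite volume. The function $X_\nu(y)=\langle y,e^{-|v|^2}\rangle$ is continuous on it.

The symbols $|v|^2$, $v\cdot\eta$ and $|\eta|^2$ generate a group $\mathsf G$, locally isomorphic to $SL_2(\mathbb R)$, which acts on all the $Y_\nu$ at once. It contains $\mathsf u_\sigma=e^{-i\sigma|v|^2}$ and the dilations $\mathsf d_Pf(v)=P^{(n-1)/2}f(Pv)$. We have
$$X_\nu(\mathsf d_P\mathsf u_\sigma x_\nu)=P^{-(n-1)/2}\Theta_\nu(P^{-2}+i\sigma).$$

Consider $x=(x_\nu)$ in a finite product of the $Y_\nu$. We use two theorems.

- Ratner [R]: since $\mathsf G$ is generated by Ad-unipotent one-parameter subgroups, the closure of $\mathsf Gx$ is an orbit $\mathsf Hx$ of a closed subgroup $\mathsf H\supset\mathsf G$. This orbit carries an $\mathsf H$-invariant probability measure.
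- Shah [S]: the image of any absolutely continuous probability measure under $\sigma\mapsto\mathsf d_P\mathsf u_\sigma x$ converges weakly to that invariant measure as $P=2^k\to\infty$.

These measures are consistent, so they define a measure $\mathsf m$ on $\prod_\nu Y_\nu$. Its support contains $\mathsf Gx$. By Lemma 5.1, for a suitable $C$ the quantity $\sup_\nu|\delta|^{-C}|X_\nu|$ is bounded in measure along the curves, and hence finite $\mathsf m$-almost everywhere. By (11) the tails of (13) are uniformly small in measure. So we can pass to the limit, and for almost every $\sigma$ we get
$$\sum_\nu\gamma_\nu(\sigma)X_\nu=0\qquad\mathsf m\text{-almost everywhere}.\tag{15}$$

We next find symmetries of $\mathsf m$ which distinguish the types. Choose a $\mathbb Q$-linear map $\omega:\mathbb R\to\mathbb R$ such that the numbers $b_i=\omega(a_i^2)/a_i^2$ differ between different blocks. They are constant on each block. Let $\mathsf B=\operatorname{diag}(b_i)$, and let $\mathsf B_\delta$ be its compression to $\delta^\perp$.

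For $d\in L$ we have $\omega(|d|^2)=\mathsf Bd\cdot d$. So on the support of $x_\nu$ the function $\omega(|v|^2)$ agrees with a polynomial $p_\nu(v)$ of degree at most $2$, whose quadratic part is $\mathsf B_\delta v\cdot v$.

In a finite product, multiplication by the functions $e^{ip(v)}$, $\deg p\le2$, moves $x$ in a compact torus. Every integer relation among the values of $|v|^2$ on the supports also holds among the values of the $p_\nu$. By Kronecker's theorem, $(e^{i\tau p_\nu}x_\nu)$ lies in the closure of $\{\mathsf u_\sigma x:\sigma\in\mathbb R\}$ for every real $\tau$. Hence the family $(p_\nu)$ belongs to the Lie algebra $\mathfrak h$ of $\mathsf H$.

Brackets with $v\cdot\eta$ separate homogeneous parts, so $(\mathsf B_\delta v\cdot v)\in\mathfrak h$. Double brackets involving $|\eta|^2$ produce $(\mathsf S\mathsf T+\mathsf T\mathsf S)v\cdot v$ from $\mathsf Sv\cdot v$ and $\mathsf Tv\cdot v$, and they produce $\mathsf S\eta\cdot\eta$ from $\mathsf Sv\cdot v$. Therefore $\mathfrak h$ contains
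$$\big(\mathsf B_\delta^kv\cdot v+\tfrac14\mathsf B_\delta^k\eta\cdot\eta\big)_\nu,\qquad k\ge1.$$
The Gaussian $e^{-|v|^2}$ is an eigenfunction of this operator, with eigenvalue $\frac12\operatorname{tr}\mathsf B_\delta^k$.

It follows that (15) remains true when each $X_\nu$ is multiplied by $\exp(i\sum_{k=1}^{n-1}\tau_k\operatorname{tr}\mathsf B_\delta^k)$, for any real $\tau_k$. By Fubini's theorem and uniqueness for absolutely convergent exponential series, (15) splits according to the characteristic polynomial of $\mathsf B_\delta$. That polynomial is
$$\det(z-\mathsf B)\sum_i\frac{\delta_i^2}{|\delta|^2(z-b_i)},$$
which determines, and is determined by, the type. So (15) holds with the sum restricted to one type, say that of $\delta_0$.

For $y\in Y_{(\delta_0,0)}$, the phase space translations which multiply $y$ by a scalar form a lattice. The length $\lambda(y)$ of its shortest vector is positive and continuous. At $\mathsf d_P\mathsf u_\sigma x$ this lattice is (7) with $\Gamma=L\cap\delta_0^\perp$. By (8) and Lemma 6.2,
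$$|X_\nu|\le C|\delta|^C(1+\lambda^{-1})^n$$
holds on the curves for all $\nu$ of our type. It is a closed condition, so it holds on the support of $\mathsf m$. The restricted series is therefore continuous on the support, and it vanishes at every point of the support.

Evaluating it at $\mathsf d_Px$, for all $P>0$, gives $\sum\gamma_\nu(\sigma)\Theta_\nu(w)=0$ for all $w>0$. By (12),
$$\sum_\ell e^{-s\rho_\ell^2}\sum_cf_{\delta,c}\Big(\frac1{4i\sigma}\Big)e^{2\pi ic\theta_\ell}=0\qquad(s>0),$$
where $\ell$ runs over the lines of our type. This series converges absolutely, so its terms cancel separately for each value of $\rho_\ell$.

By (12), each direction has $O(|\delta|)$ lines at a given distance. So by (11) the left side of (14) is holomorphic in $\operatorname{Re}t>0$ and continuous up to a segment of the imaginary axis. We have shown that it vanishes on that segment. Hence it vanishes identically. ∎

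Suppose now that every block is a single coordinate. A type then consists of the sign changes of one $\delta$, and these all have the same directional potential. The sum (14) is finite. For an axis it says that $h_i$ and $\tilde h_i$ are isospectral. For oblique $\delta$, (H1) and Hadamard's theorem give
$$\prod_\ell(D_\delta-2\cos2\pi\theta_\ell)=\prod_\ell(\tilde D_\delta-2\cos2\pi\theta_\ell).$$
Far out on the negative axis both discriminants exceed $2$. The product is strictly increasing in $D$ for $D>2$, so $D_\delta=\tilde D_\delta$. We have proved the following.

**Theorem 6.3.** *Let $n\ge2$, impose a Dirichlet or Neumann condition on each face of $R$, and assume that $a_i^2/a_j^2$ is irrational for $i\ne j$. Let $q$ and $\tilde q$ be isospectral, with $Q,\tilde Q\in C^\infty(\mathbb R^n)$. Then $h_\delta(\theta)$ and $\tilde h_\delta(\theta)$ are isospectral for every oblique $\delta$ and every $\theta$, and $h_i$ and $\tilde h_i$ are isospectral for $i=1,\dots,n$.*

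## §7. Isospectral Deformations

**Theorem 7.1.** *Let $R$ be any box, $n\ge2$, and let $q_\tau$ be a continuous curve of isospectral potentials in $L^2(R)$. Assume either that $n=2$ with the Dirichlet condition, or that every $Q_\tau$ is smooth. Then $q_\tau-q_0$ is a sum of functions of one coordinate each, and the spectra of the $h_i$ do not depend on $\tau$. If every $Q_\tau$ is real-analytic, then $q_\tau=q_0$.*

*Proof.* We first show that the eigenvalues of each one-dimensional operator stay in a countable set. In the first case this follows from Proposition 3.1.

In the second case apply (14) to $q=q_0$ and $\tilde q=q_\tau$. Let $N_\ell$ and $\tilde N_\ell$ be the eigenvalue counting functions. The eigenvalues differ from their free values by at most $\|Q_\delta\|_\infty+\|\tilde Q_\delta\|_\infty$, which decreases rapidly in $\delta$. So $\sum(N_\ell-\tilde N_\ell)$ converges in $L^1(e^{-t\mu}d\mu)$, and it vanishes by (14).

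All free values lie in the discrete set $E=\{|\xi|^2-\rho^2:\xi\in\Lambda+\kappa\}$. So the sum is locally finite outside $E$. Hence each eigenvalue of $\tilde h_\ell$ lies in $E$ or in the spectrum of some $h_{\ell'}$.

Eigenvalues are continuous in $\tau$, so they are constant. By (H1), $D_\delta$ is constant for oblique $\delta$. Since $Q_\delta$ is even, its Dirichlet–Dirichlet and Dirichlet–Neumann eigenvalues on $[0,\pi]$ are zeros of $D_\delta^2-4$. So they too are constant. These two spectra determine $Q_\delta$ by Borg's theorem [B]. This proves the first assertion.

Finally, [ER, Lemma 5.3] states that, among real-analytic even $2a$-periodic potentials, the spectrum on $[0,a]$ with given Dirichlet or Neumann conditions determines the periodic spectrum on $[-a,a]$. So in the analytic case the preceding paragraph applies to the axes as well. ∎

The last assertion fails for smooth extensions. For a counterexample on any box with the Dirichlet condition, take $q_\tau=p_\tau(x_1)$, with $p_\tau$ rescaled from the next theorem. This also completes the proof of Theorem 1.2.

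**Theorem 7.2.** *There is a nonconstant continuous curve $p_\tau$ in $C^\infty[0,\pi]$ of Dirichlet isospectral potentials, all vanishing to infinite order at both endpoints.*

*Proof.* For real $p\in C_0^\infty(0,\pi)$, let $\mu_j$ and $\phi_j$ be the Dirichlet eigenvalues and normalized eigenfunctions. Define $w_j$ and $\varkappa_j$ by
$$\phi_j'(0)^2=w_je^{-\varkappa_j},\qquad\phi_j'(\pi)^2=w_je^{\varkappa_j}.$$
We use two results from [PT, Chapters 2, 3 and 5]. First, uniformly on bounded subsets of $L^2$,
$$\mu_j\sim j^2,\qquad w_j\sim\frac{2j^2}\pi,\qquad\frac{\partial\varkappa_j}{\partial p(x)}=\frac{\sin2jx}{2j}+O(j^{-2}).\tag{16}$$
Second, for a rapidly decreasing real sequence $y$, the potential
$$p-2\frac{d^2}{dx^2}\log\det\Big(\delta_{ij}+(e^{y_i}-1)\int_x^\pi\phi_i\phi_j\Big)\tag{17}$$
is isospectral to $p$ and has $\varkappa_j+y_j$ in place of $\varkappa_j$. The determinant is positive and smooth.

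This determinant is the Fredholm determinant on $(x,\pi)$ of the smooth kernel $\sum(e^{y_j}-1)\phi_j\otimes\phi_j$. It is also a constant multiple of the determinant on $(0,x)$ of $\sum(e^{-y_j}-1)\phi_j\otimes\phi_j$. At an endpoint, each derivative of $\phi_j$ is $\phi_j'$ times a polynomial in $\mu_j$. So these kernels are flat at $(\pi,\pi)$ and $(0,0)$ respectively, provided that for all $k\ge0$
$$\sum_jw_j\mu_j^k\big[\sinh(\varkappa_j+y_j)-\sinh\varkappa_j\big]=0,\qquad\sum_jw_j\mu_j^k\big[\cosh(\varkappa_j+y_j)-\cosh\varkappa_j\big]=0.\tag{18}$$
In that case (17) is flat at both ends. We construct a $p$ for which (18) has a curve of solutions.

Fix $\beta\in C_0^\infty(0,\pi)$ with integral $1$, and put
$$p=\beta(x)\sum_{K\ge1}4N_K^{1-K}\sum_{l=1}^{2K+2}l^{2K+3}\sin(2lN_Kx),\qquad\varepsilon_K=N_K^{-K}.$$
The integers $N_K\ge2$ will increase rapidly. Then $p\in C_0^\infty$, its $L^2$ norm has a bound independent of the $N_K$, and the blocks $\{lN_K:1\le l\le2K+2\}$ are disjoint. Below, $o(1)$ denotes a quantity which is as small as we wish if $N_K$ is large in terms of its predecessors, and its successors are large in terms of $N_K$.

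A fixed potential in $C_0^\infty(0,\pi)$ has rapidly decreasing $\varkappa_j$. Indeed its reflection coefficient decreases rapidly, so a real solution of energy $\mu_j$ changes amplitude by a factor $1+O(j^{-\infty})$ in crossing the support. Apply this to the sum of the first $K-1$ terms of $p$, and use (16) for the others. This gives
$$\varkappa_{lN_K}=\varepsilon_K\big(l^{2K+2}+o(1)\big),\qquad1\le l\le2K+2.$$

Put $y_{lN_K}=\varepsilon_Kv_l$. For $0\le k\le K$, divide the contributions of the $K$-th block to the two sums in (18) by $\varepsilon_KN_K^{2k+2}$ and $\varepsilon_K^2N_K^{2k+2}$ respectively. This defines a map $\Phi_K$ on the unit ball of $\mathbb R^{2K+2}$, with $\Phi_K(0)=0$. It is within $o(1)$ in $C^1$ of
$$v\mapsto\frac2\pi\Big(\sum_ll^{2k+2}v_l,\ \ \sum_ll^{2k+2}\big(l^{2K+2}v_l+\tfrac12v_l^2\big)\Big)_{0\le k\le K}.$$
The differential of this last map at $0$ is a multiple of the Vandermonde matrix $(l^{2i})_{1\le i,l\le2K+2}$, which is invertible. So we can arrange that $\Phi_K$ has a continuous right inverse, fixing $0$, on a ball whose radius depends only on $K$.

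Set $y_1=\tau$, and set $y_j=0$ at all other indices outside the blocks. For $\tau$ in a small interval, the first block can be chosen so that the sums so far satisfy (18) for $k=0,1$.

Suppose that the first $K-1$ blocks have been chosen so that the sums so far vanish for $k<K$. The sums for $k=K$ are bounded in terms of $K$ and $N_1,\dots,N_{K-1}$. After the division above they are $O(N_K^{-2})$. So for $N_K$ large, the right inverse of $\Phi_K$ gives a $K$-th block which cancels them and contributes zero for $k<K$.

On the $K$-th block $|y_j|\le N_K^{-K}$. Thus $y(\tau)$ is a continuous curve of rapidly decreasing sequences, and it satisfies all the equations (18). Let $p_\tau$ be given by (17). The curve is not constant, because $\varkappa_1(p_\tau)=\varkappa_1(p)+\tau$. ∎
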